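\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\tilde{\mathfrak{l}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\bw}{\mathbf{w}}

\title{Uniform eigenfunction asymptotics in the complex domain for a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

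\begin{abstract}
Gallivanone and Paoletti found the scaling asymptotics of the isotypical Szeg\H{o} and Poisson kernels on a Grauert tube boundary of a compact Lie group. Their weights move along a regular ray, subject to a condition that excludes semisimple groups. We prove a complete expansion for every compact connected group, uniformly as the highest weight tends to infinity in any manner. We classify the scaling limits. They are Gaussian except when the distance from the weight to a wall is of the order of the square root of its norm, and then a Harish-Chandra integral of a Levi subgroup appears. We also obtain global two-sided bounds on the diagonal, sharp sup norms for all weights, and the order of growth of all $L^p\to L^q$ norms along every ray. A main tool is a proof of the Graczyk--Sawyer conjecture on the invariant Dunkl kernel for all root systems.
\end{abstract}

\section{Introduction}

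Throughout, $G$ is a compact connected Lie group of dimension $d\ge 2$ with Lie algebra $\fg$, $\kappa$ is a biinvariant metric on $G$, and $\tilde G$ is the complexification of $G$, with Lie algebra $\tilde\fg$. We write $A\cdot B$ for the complex bilinear extension of $-\kappa_e$ to $\tilde\fg$, and $A^2:=A\cdot A$. This form is positive definite on $\fp:=\imath\,\fg$.

Fix a maximal torus $T$ with Lie algebra $\mathfrak t$ and Weyl group $W$, a set $R^+$ of positive roots, and their half-sum $\delta$. Weights are regarded as elements of $\fa:=\imath\,\mathfrak t$: a vector of weight $\lambda$ is multiplied by $e^{\lambda\cdot H}$ under $e^H$, for $H\in\fa$. For a dominant weight $\lambda$ of $G$, let $(\pi_\lambda,V_\lambda)$ be the irreducible representation, $d_\lambda$ its dimension and $\chi_\lambda$ its character. The span $L^2(G)_\lambda$ of the matrix elements of $\pi_\lambda$ consists of Laplace eigenfunctions with eigenvalue $c_\lambda^2=|\lambda+\delta|^2-|\delta|^2$. Each $\varphi\in L^2(G)_\lambda$ has a holomorphic extension $\tilde\varphi$ to $\tilde G$.

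Every $x\in\tilde G$ has polar decompositions
$$
x=e^{\xi_x}\,g=g\,e^{\eta_x}\qquad (g\in G,\ \xi_x,\eta_x\in\fp).
$$
By a theorem of Sz\H{o}ke \cite{sz}, they identify $\tilde G$ with $TG$ endowed with its adapted complex structure. The function $\rho(x):=|\xi_x|^2$ is the potential of a K\"ahler metric $\hat\kappa$ extending $\kappa$. For a fixed $\tau>0$, we work on the Grauert tube boundary $X^\tau:=\{\rho=\tau^2\}$ with its Riemannian density.

The \emph{isotypical Szeg\H{o} kernel} $\Pi^\tau_\lambda(x,y)$ is the kernel of the orthogonal projector of $L^2(X^\tau)$ onto the space of the restrictions $\tilde\varphi|_{X^\tau}$, $\varphi\in L^2(G)_\lambda$. The \emph{isotypical Poisson kernel} is
$$
P^\tau_\lambda(x,y):=e^{-2\tau c_\lambda}\sum_j\tilde\varphi_j(x)\,\overline{\tilde\varphi_j(y)},
$$
where $(\varphi_j)$ is an orthonormal basis of $L^2(G)_\lambda$.

Kernels of this kind on Grauert tubes have been studied by Zelditch \cite{z12}, \cite{z20}, Chang and Rabinowitz \cite{cr1}, \cite{cr2}, Paoletti \cite{p24}, and Gallivanone and Paoletti \cite{gp24}. For the line bundle analogue, see \cite{p22}. The closest work is \cite{gp}, which treats the ladder $k\lambda$, $k\to+\infty$. Its main result, Theorem 1.9, is a near-diagonal expansion with Gaussian leading term. It requires that $\lambda$ be regular, and that the coadjoint orbit of $\lambda$ not meet the annihilator of $\mathfrak t$. By Kostant's convexity theorem, the latter condition fails for every $\lambda$ when $G$ is semisimple. The authors of \cite{gp} expect their decay estimate away from the $G$-orbits to hold more generally.

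We remove both hypotheses, and also the restriction to a ladder. For an arbitrary dominant weight $\lambda\ne0$, put
$$
\nu:=\lambda+\delta,\qquad h:=|\nu|/\tau .
$$
Thus $h$ is the asymptotic parameter. For $0\neq\beta\in\fp$, let $\cO^\tau_\beta$ be the adjoint orbit of $\tau\beta/|\beta|$. Let $\cJ$ be the invariant function on $\fp$ given on $\fa$ by
$$
\cJ(\xi):=\prod_{\alpha\in R^+}\frac{\sinh(\alpha\cdot\xi)}{\alpha\cdot\xi}.
$$
We first observe that it suffices to study one of the two kernels.

\begin{prop}\label{prop:P}
We have $P^\tau_\lambda=\varpi_\lambda\,\Pi^\tau_\lambda$ for a constant $\varpi_\lambda>0$. Uniformly as $h\to+\infty$,
$$
\varpi_\lambda\sim\Big(\frac{\pi}{h}\Big)^{\frac{d-1}{2}}\frac{1}{\cJ(\nu/h)}\Big[1+\sum_{j\ge1}h^{-j}\,p_j(\nu/h)\Big],
$$
where the $p_j$ are smooth functions on the sphere of radius $\tau$.
\end{prop}

Our first theorem is global. Let $\xi^+\in\fa$ be the dominant conjugate of $\xi\in\fp$, and set
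\begin{align*}
A_\lambda&:=h^{\frac{d-1}{2}}\prod_{\alpha\in R^+}\min\{(\alpha\cdot\nu)^2,h\},\\
\Delta_\nu(x,y)^2&:=\dist(\xi_x,\cO^\tau_\nu)^2+|\xi_x-\xi_y|^2+|\eta_x-\eta_y|^2 .
\end{align*}

\begin{thm}\label{thm:global}
For all dominant weights $\lambda\ne0$ and all $x,y\in X^\tau$,
\begin{align}
\Pi^\tau_\lambda(x,x)&\asymp h^{\frac{d-1}{2}}\,e^{-h\,|\xi_x^+-\nu/h|^2}\prod_{\alpha\in R^+}\frac{(\alpha\cdot\nu)^2}{1+(\alpha\cdot\nu)(\alpha\cdot\xi_x^+)},\label{eq:diag}\\
|\Pi^\tau_\lambda(x,y)|&\le C\,A_\lambda\,e^{-c\,h\,\Delta_\nu(x,y)^2}.\label{eq:off}
\end{align}
All constants depend only on $(G,\kappa,\tau)$.
\end{thm}

Theorem \ref{thm:global} rests on the following estimate, of which we need the case $\sk\equiv1$. The Dunkl kernel is recalled in \S\ref{sec:dunkl}.

\begin{thm}\label{thm:dunkl}
Let $E$ be the Dunkl kernel of a reduced root system $R$ with reflection group $W$ and multiplicity $\sk\ge0$. For all $\nu,\xi$ in the closed positive chamber,
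$$
E(\nu,\xi)\asymp\frac1{|W|}\sum_{\sigma\in W}E(\nu,\sigma\xi)\asymp e^{\nu\cdot\xi}\prod_{\alpha\in R^+}\big(1+(\alpha\cdot\nu)(\alpha\cdot\xi)\big)^{-\sk_\alpha},
$$
with constants depending only on $(R,\sk)$.
\end{thm}

Graczyk and Sawyer conjectured this estimate for the $W$-average and proved it in type $A$ \cite{gs1}, \cite{gs2}. Anker and Trojan settled the dihedral case \cite{at}. For general $R$, Langen \cite{la} has the upper bound for a fixed regular $\nu$, with a constant depending on $\nu$. For $\sk\equiv1$, uniform upper bounds are proved by Brumley, Marshall, Matz and Peterson \cite{bmmp} and, with complex spectral parameter, by Li and Zhang \cite{lz}. The majorant in \cite{lz} is a sum over $W$, of which ours is a single term.

To state the scaling asymptotics we need some local geometry. Write tangent vectors at $x\in X^\tau$ as $Ax$ with $A\in\tilde\fg$. Then
$$
T_xX^\tau=\mathbb R\,\mathcal R_x\oplus\mathcal H_x,\qquad \mathcal R_x=\imath\,\tau^{-2}\xi_x\,x,\qquad\mathcal H_x=\{Ax:A\cdot\xi_x=0\}.
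$$
Here $\mathcal R$ is the Reeb field and $\mathcal H$ is the maximal complex subbundle. Let $\langle\cdot,\cdot\rangle$ be the Hermitian product with real part $\hat\kappa/2$, let $\|\cdot\|$ be its norm, and put
$$
\psi_2(v_1,v_2):=\langle v_1,v_2\rangle-\tfrac12\|v_1\|^2-\tfrac12\|v_2\|^2 .
$$
Let $\tilde\rho(x,y)$ be the extension of $\rho$ off the diagonal that is holomorphic in $x$ and antiholomorphic in $y$.

\begin{defn}
A \emph{Heisenberg chart} at $x$ is a local parametrization $u=(\theta,v)\in\mathbb R\times\mathcal H_x\mapsto x+u\in X^\tau$, centered at $x$, with differential $\theta\,\mathcal R_x+v$ at the origin, and such that $\Im\tilde\rho(x+u,x)=\theta+O(|u|^3)$.
\end{defn}

The normal Heisenberg coordinates used in \cite{gp} are of this type, by Proposition 48 of \cite{p24}.

\begin{defn}
Let $\dot\xi:T_x\tilde G\to\fp$ be the differential of $y\mapsto\xi_y$. Define $\vartheta:T_x\tilde G\to\fp$ by requiring that $\imath\,\vartheta(v)\,x$ be the $\hat\kappa$-orthogonal projection of $v$ onto $\fg\,x$. For $v,v_1,v_2\in\mathcal H_x$, set
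$$
\bw:=\tfrac12\,\dot\xi(v_1+v_2)+\tfrac{\imath}{2}\,\vartheta(v_1-v_2)\in\tilde\fg,\qquad Q(v):=\tfrac12\|v\|^2-\tfrac14|\vartheta(v)|^2 .
$$
\end{defn}

We shall see that $Q\ge0$. Let $\dd\beta$ be the invariant probability measure on $\cO^\tau_\nu$, and put
$$
B_\lambda:=\frac{d_\lambda^2}{\vol(G)}\Big(\frac h\pi\Big)^{\frac{d-1}2},\qquad M_\lambda:=\prod_{\alpha\in R^+}\Big(1+\frac{(\alpha\cdot\nu)^2}{h}\Big)^{-1}.
$$
By Weyl's dimension formula, $B_\lambda M_\lambda\asymp A_\lambda$. The following is our main result.

\begin{thm}\label{thm:main}
Choose a Heisenberg chart at any $x\in X^\tau$, and write $u=(u_1,u_2)$, $u_i=(\theta_i,v_i)$. There are polynomials $R_j(u,b)$, $b\in\fp$, of degree $\le 3j$ and parity $j$, independent of $\lambda$ and with $R_0=1$, with the following property. Fix $N\ge1$, $K>0$ and $s\in(0,1)$. For every dominant weight $\lambda$ with $h$ large, and for $|u|\le K\,h^{1/6}$,
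\begin{multline*}
\Pi^\tau_\lambda\Big(x+\frac{u_1}{\sqrt h},\,x+\frac{u_2}{\sqrt h}\Big)=B_\lambda\,e^{\imath\sqrt h\,(\theta_1-\theta_2)}\\
\cdot\Big[\sum_{j<N}h^{-j/2}\int_{\cO^\tau_\nu}e^{\psi_2(v_1,v_2)-(b-\bw)^2}R_j(u,b)\dd\beta+E_N\Big],
\end{multline*}
where $b=\sqrt h\,(\beta-\xi_x)$ and
$$
|E_N|\le C\,M_\lambda\,h^{-N/2}(1+|u|)^{3N}\,e^{-Q(v_1-v_2)-s\,h\,\dist(\xi_x+\Re\bw/\sqrt h,\ \cO^\tau_\nu)^2}.
$$
The constant $C$ does not depend on $\lambda$. It is uniform in $x$ for charts that vary smoothly with $x$.
\end{thm}

If $\xi_x\in\cO^\tau_\nu$, the term $j=0$ at $u=0$ is $\asymp M_\lambda$. The relative error there is therefore $O(h^{-N/2})$, however close $\lambda$ is to the walls.

We next identify all the limits of the leading term. Up to left and right translations, a point with $\xi_x\in\cO^\tau_\nu$ equals $e^{\nu/h}$. Every sequence of weights tending to infinity has a subsequence $\lambda_k$ along which $x_k:=e^{\nu_k/h_k}$ converges to some $x$, and
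$$
\alpha\cdot\nu_k/\sqrt{h_k}\to t_\alpha\in[0,+\infty]\qquad\text{for each simple root }\alpha .
$$
Let $I$ be the set of simple roots with $t_\alpha<\infty$, and let $L\supseteq T$ be the connected Levi subgroup with simple roots $I$. Define $\mu\in\mathrm{span}(I)$ by $\alpha\cdot\mu=t_\alpha$ for $\alpha\in I$. Let $\bw_L$ be the orthogonal projection of $\bw$ onto the complexified Lie algebra $\fl$ of $L$.

\begin{thm}\label{thm:limits}
In this situation, use Heisenberg charts depending smoothly on the base point. Then, locally uniformly in $u$,
\begin{multline*}
e^{-\imath\sqrt{h_k}(\theta_1-\theta_2)}\,\frac{\Pi^\tau_{\lambda_k}\big(x_k+u_1/\sqrt{h_k},\,x_k+u_2/\sqrt{h_k}\big)}{\Pi^\tau_{\lambda_k}(x_k,x_k)}\\
\longrightarrow\ e^{\psi_2(v_1,v_2)-\bw_L^2}\;\frac{\int_Le^{2(\Ad_l\mu-\mu)\cdot(\mu+\bw_L)}\dd l}{\int_Le^{2(\Ad_l\mu-\mu)\cdot\mu}\dd l}.
\end{multline*}
The limit is Gaussian if and only if every $t_\alpha$ is $0$ or $+\infty$. Otherwise it has zeros.
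\end{thm}

Along a ladder one can say more. Fix any dominant weight $\lambda\ne0$, and let $r_\lambda$ be the dimension of its stabilizer. Put
$$
\ell:=\frac{|\lambda|}{\tau},\qquad D_\lambda:=d-\frac{r_\lambda+1}{2},\qquad R^+_\lambda:=\{\alpha\in R^+:\alpha\cdot\lambda>0\},
$$
$$
X^\tau_\cO:=\{x:\xi_x\in\cO^\tau_\lambda\},\qquad\cZ_\lambda:=\{(x,gx):x\in X^\tau_\cO,\ g\in G,\ \Ad_g\xi_x=\xi_x\}.
$$
The normal space of $X^\tau_\cO$ in $X^\tau$ at $x$ is
$$
N_x=\{Ax:A\in\fp,\ [A,\xi_x]=0,\ A\cdot\xi_x=0\}.
$$
As in \cite{gp}, split $\mathcal H_x=N_x\oplus JN_x\oplus\mathcal S_x$ orthogonally, where $J$ is the complex structure. Write $v_i=n_i+Jm_i+s_i$, with $n_i,m_i\in N_x$ and $s_i\in\mathcal S_x$.

\begin{thm}\label{thm:ladder}
For every $G$ and every dominant $\lambda\neq0$, the following holds as $k\to+\infty$.
\begin{enumerate}
\item On all of $X^\tau\times X^\tau$,
$$
|\Pi^\tau_{k\lambda}(x,y)|\le C\,k^{D_\lambda}\,e^{-c\,k\,\dist((x,y),\cZ_\lambda)^2}.
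$$
On a fixed neighbourhood of $\cZ_\lambda$, the reverse inequality holds with other constants.
\item On a fixed neighbourhood of $\cZ_\lambda$ there are nowhere vanishing real-analytic functions $\Lambda,\mathcal A$, and there are numbers $\gamma_k\asymp k^{D_\lambda}$, such that
$$
\Pi^\tau_{k\lambda}=\gamma_k\,\Lambda^k\,\big(\mathcal A+O(e^{-ck})\big).
$$
\item In a Heisenberg chart at $x\in X^\tau_\cO$, for every $N\ge1$ and for $|u|\le K\,k^{1/6}$,
\begin{multline*}
\Pi^\tau_{k\lambda}\Big(x+\frac{u_1}{\sqrt k},\,x+\frac{u_2}{\sqrt k}\Big)=\frac{(k\ell/\pi)^{D_\lambda}}{\vol(G)}\Big(\prod_{\alpha\in R^+_\lambda}\frac{\pi}{2\,\alpha\cdot\delta}\Big)\,e^{\imath\sqrt k\,\ell\,(\theta_1-\theta_2)+\ell\,q(u)}\\
\cdot\Big[1+\sum_{1\le j<N}k^{-j/2}S_j(u)+O\big(k^{-N/2}(1+|u|)^{3N}\big)\Big].
\end{multline*}
Here $S_j$ is a polynomial of degree $\le3j$ and parity $j$, and
$$
q(u):=\psi_2(s_1,s_2)-\|n_1\|^2-\|n_2\|^2-\imath\,\langle n_1,m_1\rangle+\imath\,\langle n_2,m_2\rangle .
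$$
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compare}
Part 1 contains Theorems 1.4--1.6 of \cite{gp}, without their hypotheses. For regular $\lambda$ and $m_1=m_2=0$, part 3 is the Szeg\H{o} expansion in Theorem 1.9 of \cite{gp}. The constants agree because $\vol(G)/\vol(T)=\prod_{\alpha\in R^+}2\pi/(\alpha\cdot\delta)$.

Two corrections to that statement are needed. The factor $e^{\imath\sqrt k\,\ell\,(\theta_1-\theta_2)}$ occurs in its proof but is missing from the final formula. Moreover, by Proposition \ref{prop:P}, the leading coefficient given there for $P^\tau_{k\lambda}$ must be divided by $\cJ(\lambda/\ell)$. We check this directly in \S\ref{sec:example}.
\end{rem}

\subsection{Applications}

The first application gives the size of the largest complexified matrix element, and of the largest Husimi density, in every representation. The upper bounds along the ladders allowed in \cite{gp} are Theorem 1.10 there.

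\begin{thm}\label{thm:sup}
Uniformly for all dominant $\lambda\ne0$, with maxima taken over $x\in X^\tau$ and over unit vectors $\varphi\in L^2(G)_\lambda$,
$$
\max|\tilde\varphi(x)|^2\asymp e^{2\tau c_\lambda}\prod_{\alpha\in R^+}\min\{(\alpha\cdot\nu)^2,h\},\qquad\max\frac{|\tilde\varphi(x)|^2}{\|\tilde\varphi\|^2_{L^2(X^\tau)}}\asymp A_\lambda .
$$
\end{thm}

The second application concerns operator norms.

\begin{thm}\label{thm:Lp}
For every dominant $\lambda\ne0$ and all $p,q\in[1,\infty]$, as $k\to+\infty$,
$$
\|\Pi^\tau_{k\lambda}\|_{L^p(X^\tau)\to L^q(X^\tau)}\asymp
\begin{cases}
k^{D_\lambda\,(1/p-1/q)}&\text{if }p\le q,\\
k^{-\frac{r_\lambda-1}{2}\,(1/q-1/p)}&\text{if }p\ge q.
\end{cases}
$$
\end{thm}

For $p\le q$, the exponent in the upper bound of Theorem 1.11 of \cite{gp} exceeds ours by $\frac{d-r_\lambda}2\,(1-\frac1p+\frac1q)+\epsilon$. Unlike Theorem \ref{thm:sup}, Theorem \ref{thm:Lp} concerns ladders only. We do not determine these norms for general $(p,q)$ uniformly across the walls.

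We end with a word on the method. In \cite{gp}, Kirillov's character formula is combined with a parametrix for the full Szeg\H{o} kernel, and stationary phase is applied. We use no parametrix. The kernel is a multiple of a complexified character, and Kirillov's formula, evaluated in the complex domain, turns it into a Gaussian integral over an orbit. This representation remains valid when the orbit degenerates.

\section{Notation}

\begin{enumerate}
\item $A\mapsto A^*$ is the conjugation of $\tilde\fg$ with respect to $\fp$. We write $A=\Re A+\imath\,\Im A$ with $\Re A,\Im A\in\fp$, and $|A|^2=A\cdot A^*$.
\item $z\mapsto z^*$ is the antiautomorphism of $\tilde G$ with $(e^A)^*=e^{A^*}$. Thus $g^*=g^{-1}$ on $G$, $xx^*=e^{2\xi_x}$, and $\pi_\lambda(z^*)$ is the adjoint of $\pi_\lambda(z)$.
\item $S^\tau\subset\fp$ is the sphere of radius $\tau$, with area measure $\dd\xi$. The volume of $\hat\kappa$ is the Liouville volume and $\sqrt\rho$ has unit gradient. Hence the density of $X^\tau$ at $e^\xi g$ is $\dd\xi\dd V_G(g)$.
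\item $a\asymp b$ means $c\,b\le a\le C\,b$. The positive constants $c,C$ may change from line to line. In statements about a ladder they may depend on $\lambda$.
\item We label $L^2(G)_\lambda$ by the representation whose matrix elements span it. In \cite{gp} it is labelled by the dual representation.
\end{enumerate}

\section{An example}\label{sec:example}

Let $G=S^1\times SU(2)$, with the metrics of the unit circle and the unit $3$-sphere. Then $\fa=\mathbb R^2$, the positive root is $(0,2)$, and $\delta=(0,1)$. For $\lambda=(p,m)$ and $\xi_x^+=(\xi_0,t)$,
$$
P^\tau_\lambda(x,x)=\frac{m+1}{\vol(G)}\,e^{2p\,\xi_0-2\tau c_\lambda}\,\frac{\sinh(2(m+1)t)}{\sinh(2t)} .
$$

If $p,m>0$, the hypotheses of \cite{gp} hold. At $(\xi_0,t)=\lambda/\ell$ we have $2\tau c_{k\lambda}=2k\tau|\lambda|+2t+O(1/k)$. Therefore
$$
P^\tau_{k\lambda}(x,x)\sim\frac{k\ell}{4\,\vol(G)}\cdot\frac{2t}{\sinh(2t)} .
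$$
The last factor is the $\cJ(\lambda/\ell)^{-1}$ of Remark \ref{rem:compare}.

Now let $p\to+\infty$ with $(m+1)/\sqrt h\to\mu<\infty$, and take $t=s/\sqrt h$, $\xi_0=(\tau^2-t^2)^{1/2}$. The diagonal of either kernel, divided by its value at $s=0$, tends to
$$
e^{-s^2}\,\frac{\sinh(2\mu s)}{2\mu s}.
$$
Here $s$ is the radial variable of $\mathbb R^3$. The profile is Gaussian for $\mu=0$. For $\mu^2>3/2$ its maximum lies on a two-sphere. Theorem \ref{thm:limits} is the general form of this transition.

\section{Preliminaries}

\subsection{The local geometry of $X^\tau$}\label{sec:geom}

The exponential map is a local biholomorphism at each point of $\fp$. So for $y$ near $x$ there is a unique $Z(x,y)\in\tilde\fg$ near $\xi_x$ with
$$
e^{2Z(x,y)}=xy^* .
$$
It is holomorphic in $x$, and satisfies $Z(y,x)=Z(x,y)^*$ and $Z(x,x)=\xi_x$. Hence $\tilde\rho=Z^2$.

Fix $x\in X^\tau$, and put $\xi=\xi_x$ and $a=\ad\,\xi$. The operator $a$ is Hermitian and exchanges $\fp$ and $\fg$. Set
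$$
\Gamma:=a\coth a\ge1,\qquad\zeta:=\frac{a}{e^{2a}-1}=\frac{\Gamma-a}{2}.
$$
The operator $\Gamma$ preserves $\fp$ and $\fg$. The formula for the differential of $\exp$ gives
\begin{equation}\label{eq:dZ}
\mathrm d_{(x,x)}Z\,(A_1x,A_2x)=\zeta A_1+(\zeta A_2)^* .
\end{equation}
It also shows that the derivative of $\tilde\rho(x',e^{tB}x)$ at $t=0$ is $Z(x',x)\cdot B^*$. Differentiating in $x'$, we find that the Levi form of $\rho$ is
$$
\langle Ax,Bx\rangle=\zeta A\cdot B^* .
$$
In particular, for $Y,Y'\in\fp$ and $A\in\tilde\fg$,
$$
\hat\kappa(\imath Yx,\imath Y'x)=\Gamma Y\cdot Y',\qquad\hat\kappa(Ax,\imath Y'x)=2\,\Im(\zeta A)\cdot Y' .
$$
Consequently
\begin{equation}\label{eq:xitheta}
\dot\xi(Ax)=2\,\Re(\zeta A),\qquad\vartheta(Ax)=2\,\Gamma^{-1}\Im(\zeta A).
\end{equation}
Moreover $2\|v\|^2\ge\Gamma\vartheta(v)\cdot\vartheta(v)\ge|\vartheta(v)|^2$, so $Q\ge0$. By (\ref{eq:xitheta}), $\bw\cdot\xi=0$. If $[A,\xi]=0$, then $\dot\xi(Ax)=\Re A$ and $\vartheta(Ax)=\Im A$.

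\begin{lem}\label{lem:chart}
Heisenberg charts exist and may locally be chosen to depend smoothly on $x$. In any such chart, put $t:=(\theta_1-\theta_2)/(2\tau^2)$. Then
$$
\tilde\rho(x+u_1,x+u_2)-\tau^2=\imath(\theta_1-\theta_2)-\tau^2t^2+\psi_2(v_1,v_2)+O(|u|^3).
$$
\end{lem}

\begin{proof}
Start with any chart whose differential at the origin is $\dot u:=\theta\,\mathcal R_x+v$. Put $f(u):=\tilde\rho(x+u,x)-\tau^2$. Since $f=\imath\theta+O(|u|^2)$, taking $\Im f$ as the new first coordinate gives a Heisenberg chart.

In a Heisenberg chart, Taylor's formula gives
$$
\tilde\rho(x+u_1,x+u_2)-\tau^2=f(u_1)+\overline{f(u_2)}+\langle\dot u_1,\dot u_2\rangle+O(|u|^3).
$$
The left side vanishes for $u_1=u_2$, so $\Re f(u)=-\frac12\|\dot u\|^2+O(|u|^3)$. The claim follows because $\|\mathcal R_x\|^2=1/(2\tau^2)$ and $\langle\mathcal R_x,\mathcal H_x\rangle=0$.
\end{proof}

The imaginary part of $Z$ is too large for our remainder estimates. We reduce it by a conjugation.

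\begin{lem}\label{lem:sharp}
Near $u=0$ there is a smooth map $Z^\sharp(u)$, conjugate under $\tilde G$ to $Z(x+u_1,x+u_2)$, such that
$$
Z^\sharp(u)=\xi+\bw+\imath\,t\,\xi+O(|u|^2).
$$
\end{lem}

\begin{proof}
The function $\phi(a):=(1-a^{-1}\tanh a)/a$ is analytic on $\mathbb R$. Put $Y:=\imath\,\phi(a)\,\Im Z$ and $Z^\sharp:=\Ad(e^Y)Z$. Since $Y=O(|u|)$,
$$
Z^\sharp=Z-aY+O(|u|^2)=\Re Z+\imath\,\Gamma^{-1}\Im Z+O(|u|^2).
$$
By (\ref{eq:dZ}) and (\ref{eq:xitheta}), the linear term is $\frac12\dot\xi(\dot u_1+\dot u_2)+\frac\imath2\vartheta(\dot u_1-\dot u_2)$. Finally, $\dot\xi(\mathcal R_x)=0$ and $\vartheta(\mathcal R_x)=\xi/\tau^2$.
\end{proof}

\subsection{$\Pi^\tau_\lambda$ and $P^\tau_\lambda$ as orbital integrals}\label{sec:exact}

We begin with the averaging argument familiar from Hall's work \cite{hall}. By Schur's lemma, $\int_{S^\tau}\pi_\lambda(e^{2\xi})\dd\xi=N_\lambda\,\mathrm{Id}$ for some $N_\lambda>0$. Let $\varphi(g)=\mathrm{tr}(U\pi_\lambda(g))$ with $U\in\mathrm{End}(V_\lambda)$. The orthogonality relations give
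$$
\|\tilde\varphi\|^2_{L^2(X^\tau)}=\frac{\vol(G)}{d_\lambda}\int_{S^\tau}\mathrm{tr}\big(U\pi_\lambda(e^{2\xi})U^*\big)\dd\xi=N_\lambda\,\|\varphi\|^2_{L^2(G)} .
$$
Summing over the orthonormal basis of normalized matrix entries, we obtain
\begin{equation}\label{eq:char}
\Pi^\tau_\lambda(x,y)=\frac{d_\lambda\,\chi_\lambda(xy^*)}{\vol(G)\,N_\lambda},\qquad P^\tau_\lambda=e^{-2\tau c_\lambda}N_\lambda\,\Pi^\tau_\lambda .
\end{equation}

The function $\cJ(Z)=\det(\sinh(\ad Z)/\ad Z)^{1/2}$ is holomorphic near $\fp$, and $\cJ\ge1$ on $\fp$. Kirillov's formula \cite{kir}, continued analytically to a neighbourhood of $\fp$, reads
$$
\cJ(Z)\,\chi_\lambda(e^{2Z})=d_\lambda\int_{\cO^\tau_\nu}e^{2h\,\beta\cdot Z}\dd\beta .
$$
Since $2\,\beta\cdot Z=\tau^2+Z^2-(\beta-Z)^2$ on the orbit, this becomes
\begin{equation}\label{eq:kir}
\chi_\lambda(e^{2Z})=\frac{d_\lambda\,e^{h(\tau^2+Z^2)}}{\cJ(Z)}\,\mathcal G_\lambda(Z),\qquad\mathcal G_\lambda(Z):=\int_{\cO^\tau_\nu}e^{-h(\beta-Z)^2}\dd\beta .
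\end{equation}
The entire function $\mathcal G_\lambda$ is invariant under $G$, hence under $\tilde G$.

For $\beta\in S^\tau$, define the invariant function
$$
I_h(\beta):=\Big(\frac h\pi\Big)^{\frac{d-1}2}\int_{S^\tau}\frac{e^{-h|\xi-\beta|^2}}{\cJ(\xi)}\dd\xi .
$$
By Laplace's method, $I_h$ has a complete expansion in powers of $1/h$, uniformly on $S^\tau$, with smooth coefficients and leading term $1/\cJ$. Since $h$ is bounded below on nonzero weights, $I_h\asymp1$.

Now $d_\lambda N_\lambda=\int_{S^\tau}\chi_\lambda(e^{2\xi})\dd\xi$. So (\ref{eq:kir}) and Fubini's theorem give
\begin{equation}\label{eq:N}
N_\lambda=e^{2\tau|\nu|}\,(\pi/h)^{\frac{d-1}2}\,I_h(\nu/h).
\end{equation}
Whenever $xy^*=e^{2Z}$ with $Z$ near $\fp$, we therefore have the exact formula
\begin{equation}\label{eq:exact}
\Pi^\tau_\lambda(x,y)=B_\lambda\,\frac{e^{h(Z^2-\tau^2)}}{I_h(\nu/h)\,\cJ(Z)}\,\mathcal G_\lambda(Z).
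\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:P}]
By (\ref{eq:char}) and (\ref{eq:N}),
$$
\varpi_\lambda=e^{2\tau(|\nu|-c_\lambda)}(\pi/h)^{\frac{d-1}2}I_h(\nu/h).
$$
The difference $|\nu|-c_\lambda=\tau h-(\tau^2h^2-|\delta|^2)^{1/2}$ is a power series in $1/h$ without constant term. The expansion follows.
\end{proof}

\subsection{The Dunkl kernel}\label{sec:dunkl}

Let $R$ be a reduced root system in a Euclidean space, and let $\sk\ge0$ be a $W$-invariant function on $R$. The Dunkl kernel $E(\nu,\xi)$ is the entire function with $E(0,\xi)=1$ such that, for every vector $\eta$,
\begin{equation}\label{eq:dunkldef}
\partial_\eta E(\nu,\xi)+\sum_{\alpha\in R^+}\sk_\alpha\,(\alpha\cdot\eta)\,\frac{E(\nu,\xi)-E(s_\alpha\nu,\xi)}{\alpha\cdot\nu}=(\eta\cdot\xi)\,E(\nu,\xi).
\end{equation}
Here the derivative is taken in $\nu$. The kernel is positive for real arguments, and $E(\sigma\nu,\sigma\xi)=E(\nu,\xi)$ for $\sigma\in W$; see \cite{ro}. For the root system of $G$ and $\sk\equiv1$, one has \cite{dj}
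\begin{equation}\label{eq:hc}
\frac1{|W|}\sum_{\sigma\in W}E(\nu,\sigma\xi)=\int_Ge^{\Ad_g\nu\cdot\xi}\dd g\qquad(\nu,\xi\in\fa),
\end{equation}
where $\dd g$ is the Haar probability measure.

\section{Proofs of the Theorems}

\subsection{Proof of Theorem \ref{thm:dunkl}}

We use the system of ordinary differential equations studied by R\"osler and de Jeu \cite{rdj}, together with barriers. Comparison arguments for such kernels also appear in \cite{sch} and \cite{at}. The new point is Lemma \ref{lem:regular}.

Normalize $|\alpha|^2=2$, which affects only the constants. Put $\gamma:=\sum_{\alpha\in R^+}\sk_\alpha$. For $\sigma\in W$ and $t\geq0$, define
$$
b_\sigma:=\nu\cdot(\xi-\sigma\xi)\ge0,\qquad f_\sigma(t):=e^{-t\,\nu\cdot\xi}E(t\nu,\sigma\xi).
$$
Then $f_\sigma(0)=1$. Equation (\ref{eq:dunkldef}) at the point $t\nu$, with $\eta=\nu$, gives
\begin{equation}\label{eq:ode}
t\,f_\sigma'=(\mathcal Lf)_\sigma:=-t\,b_\sigma f_\sigma+\sum_{\alpha\in R^+}\sk_\alpha\,(f_{s_\alpha\sigma}-f_\sigma).
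\end{equation}
The off-diagonal coefficients are nonnegative, so the comparison principle holds on every interval $[t',t'']\subset(0,\infty)$. That is, if $tF'\ge\mathcal LF$ there and $F(t')\ge f(t')$, then $F\ge f$ on the interval. The same holds with all inequalities reversed.

\subsubsection{A combinatorial lemma}

\begin{lem}\label{lem:regular}
Suppose that no $b_\sigma$ lies in $(\epsilon,10\epsilon)$, where $\epsilon>0$. Let $S:=\{\sigma:b_\sigma\le\epsilon\}$. Then
$$
\gamma_S(\sigma):=\sum_{\alpha\in R^+,\ s_\alpha\sigma\notin S}\sk_\alpha
$$
has the same value for all $\sigma\in S$.
\end{lem}

\begin{proof}
For $\alpha\in R$, put
$$
p_\alpha(\sigma):=b_{s_\alpha\sigma}-b_\sigma=(\alpha\cdot\nu)(\alpha\cdot\sigma\xi).
$$
Let $\sigma\in S$. If $s_\alpha\sigma\in S$, then $|p_\alpha(\sigma)|\le\epsilon$, and we call $p_\alpha(\sigma)$ \emph{small}. Otherwise $p_\alpha(\sigma)\ge9\epsilon$, and we call it \emph{large}.

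If $\sigma\ne e$, there is a simple root $\alpha$ with $\sigma^{-1}\alpha$ negative. Then $s_\alpha\sigma$ is shorter than $\sigma$, and $p_\alpha(\sigma)\le0$. So every element of $S$ is joined to $e$ by reflections within $S$. It therefore suffices to compare two elements $\sigma$ and $\sigma'=s_\beta\sigma$ of $S$.

Given $\alpha\in R$, let $\alpha':=s_\beta\alpha$ and
$$
p=p_\alpha(\sigma),\quad q=p_{\alpha'}(\sigma),\quad p'=p_\alpha(\sigma'),\quad q'=p_{\alpha'}(\sigma').
$$
Then $p'=(\alpha\cdot\nu)(\alpha'\cdot\sigma\xi)$ and $q'=(\alpha'\cdot\nu)(\alpha\cdot\sigma\xi)$. Hence
$$
pq=p'q',\qquad|p+q-p'-q'|=(\alpha\cdot\beta)^2\,|p_\beta(\sigma)|\le4\epsilon .
$$

We claim that the pairs $(p,q)$ and $(p',q')$ have the same number of large entries. A pair with no large entry has sum $\le2\epsilon$, and a pair with a large entry has sum $\ge8\epsilon$. So if one pair has no large entry, neither does the other. Suppose next that $p'\ge q'$ are both large, while $q$ is small. Then $|p|\le p'+q'+5\epsilon\le3p'$. Hence $p'q'=pq\le3\epsilon\,p'$, which contradicts $q'\ge9\epsilon$. By symmetry, the claim follows.

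Multiply the two equal counts by $\sk_\alpha=\sk_{\alpha'}$ and sum over $\alpha\in R$. This gives $4\gamma_S(\sigma)=4\gamma_S(\sigma')$.
\end{proof}

\subsubsection{The proof}

Let $t_1<\dots<t_m$ be the distinct numbers $1/b_\sigma$ with $b_\sigma>1$, and put $t_{m+1}:=1$. Thus $m\le|W|$. For $1\le i\le m$, define
$$
S_i:=\{\sigma:b_\sigma\le1/t_{i+1}\},\qquad\gamma_i:=\gamma_{S_i}(e).
$$
The sets $S_i$ decrease and contain $e$, and $b_\sigma\ge1/t_i$ outside $S_i$. Since $b_{s_\alpha}=(\alpha\cdot\nu)(\alpha\cdot\xi)$, telescoping gives
\begin{equation}\label{eq:tele}
\prod_{i=1}^m\Big(\frac{t_i}{t_{i+1}}\Big)^{\gamma_i}=\prod_{\alpha\in R^+}\max\{1,(\alpha\cdot\nu)(\alpha\cdot\xi)\}^{-\sk_\alpha}=:\Theta .
\end{equation}
Put $K:=\max\{10,2\gamma+1\}$, and call $i$ \emph{long} if $t_{i+1}\ge Kt_i$. For long $i$, Lemma \ref{lem:regular} with $\epsilon=1/t_{i+1}$ shows that $\gamma_{S_i}\equiv\gamma_i$ on $S_i$.

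Constants are supersolutions of (\ref{eq:ode}), so $U(t):=\max_\sigma f_\sigma(t)$ is nonincreasing. The function $e^{-t/t_1}$ is a subsolution, since $b_\sigma\le1/t_1$ for all $\sigma$. Letting the initial time tend to $0$, we get $e^{-1}\le f_\sigma(t_1)\le1$.

\emph{Lower bound.} Let $g_i:=\max_{S_i}\gamma_{S_i}\le\gamma$. On $[t_i,t_{i+1}]$, set $F_\sigma=0$ outside $S_i$, and
$$
F_\sigma(t)=\Big(\min_{S_i}f(t_i)\Big)\,(t_i/t)^{g_i}\,e^{-(t-t_i)/t_{i+1}}\qquad(\sigma\in S_i).
$$
This is a subsolution. If $i$ is long then $g_i=\gamma_i$, and otherwise $t_i/t_{i+1}\asymp1$. In both cases
$$
\min_{S_i}f(t_{i+1})\ge c\,(t_i/t_{i+1})^{\gamma_i}\min_{S_i}f(t_i).
$$
Since the $S_i$ decrease, (\ref{eq:tele}) gives $f_e(1)\ge c\,\Theta$.

\emph{Upper bound.} We show that $U(t_{i+1})\le C\,(t_i/t_{i+1})^{\gamma_i}U(t_i)$. This is clear unless $i$ is long. In that case, work on $[Kt_i,t_{i+1}]$, put $\omega(t):=Kt_i/t\le1$, and solve
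$$
t\,\phi'=-\gamma_i\,(1-\omega)\,\phi,\qquad\phi(Kt_i)=U(t_i).
$$
Set $F_\sigma=\phi$ on $S_i$ and $F_\sigma=\omega\phi$ outside $S_i$. For $\sigma\in S_i$, the constancy of $\gamma_{S_i}$ gives
$$
(\mathcal LF)_\sigma\le-\gamma_i(1-\omega)\phi=tF'_\sigma .
$$
For $\sigma\notin S_i$ we have $t\,b_\sigma\,\omega\ge K$, so
$$
(\mathcal LF)_\sigma\le(\gamma-K)\phi\le-(\gamma+1)\phi\le tF_\sigma' .
$$
Thus $F$ is a supersolution, and $F\geq f$ at $t=Kt_i$. Hence
$$
U(t_{i+1})\le\phi(t_{i+1})\le e^{\gamma}\,(Kt_i/t_{i+1})^{\gamma_i}\,U(t_i).
$$
By (\ref{eq:tele}), $U(1)\le C\,\Theta$. Since all the $f_\sigma$ are positive, the two bounds prove the theorem.\qed

\subsection{Proof of Theorem \ref{thm:global}}

By Theorem \ref{thm:dunkl} and (\ref{eq:hc}), for fixed $s>0$ and all $\xi\in\fp$,
\begin{equation}\label{eq:gauss}
\int_{\cO^\tau_\nu}e^{-sh|\beta-\xi|^2}\dd\beta\asymp e^{-sh|\xi^+-\nu/h|^2}\prod_{\alpha\in R^+}\big(1+(\alpha\cdot\nu)(\alpha\cdot\xi^+)\big)^{-1}.
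\end{equation}
Insert this in (\ref{eq:exact}) with $Z=\xi_x$, and use $d_\lambda\asymp\prod_{\alpha\in R^+}\alpha\cdot\nu$. This proves (\ref{eq:diag}).

\begin{lem}\label{lem:mass}
Fix $0\le s<s'$. For all $\lambda\neq0$ and $\xi\in\fp$,
$$
\int_{\cO^\tau_\nu}e^{-s'h|\beta-\xi|^2}\dd\beta\le C\,M_\lambda\,e^{-sh\,\dist(\xi,\cO^\tau_\nu)^2}.
$$
If $\xi\in\cO^\tau_\nu$, the left side is $\asymp M_\lambda$.
\end{lem}

\begin{proof}
The last assertion is (\ref{eq:gauss}) with $\xi^+=\nu/h$. In general, let $\beta_0$ be a point of the orbit nearest to $\xi$. On the orbit, $|\beta-\beta_0|\le2|\beta-\xi|$, and so
$$
s'|\beta-\xi|^2\ge s\,|\beta_0-\xi|^2+\tfrac14(s'-s)\,|\beta-\beta_0|^2 .
$$
Now apply the last assertion at $\beta_0$.
\end{proof}

Lemma \ref{lem:mass} and (\ref{eq:exact}) give $\Pi^\tau_\lambda(x,x)\le CA_\lambda\,e^{-\frac h2\dist(\xi_x,\cO^\tau_\nu)^2}$. By the Cauchy--Schwarz inequality,
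\begin{equation}\label{eq:b1}
|\Pi^\tau_\lambda(x,y)|\le CA_\lambda\,e^{-\frac h4\dist(\xi_x,\cO^\tau_\nu)^2}.
\end{equation}

Next write $xy^*=g_1e^{2H}g_2$, with $g_i\in G$ and $H\in\fa$. The trace of an operator is bounded by its trace norm, so $|\chi_\lambda(xy^*)|\le\chi_\lambda(e^{2H})$. By (\ref{eq:char}), (\ref{eq:kir}), (\ref{eq:N}) and Lemma \ref{lem:mass},
$$
|\Pi^\tau_\lambda(x,y)|\le CA_\lambda\,e^{-h(\tau^2-|H|^2)}.
$$

To bound $|H|$, consider the symmetric space $\tilde G/G$ with origin $o$. The number $2|H|$ is the distance between $e^{-\eta_x}o$ and $e^{\eta_y}o$. These points are the ends of two minimizing geodesics of length $\tau$ issuing from $o$, with directions $-\eta_x$ and $\eta_y$. The sectional curvature is $\ge-\varkappa^2$ for some $\varkappa>0$. Toponogov's hinge theorem \cite{ce} and the hyperbolic law of cosines give
$$
\cosh(2\varkappa|H|)\le\cosh(2\varkappa\tau)-\frac{\sinh^2(\varkappa\tau)}{2\tau^2}\,|\eta_x-\eta_y|^2 .
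$$
Hence $\tau^2-|H|^2\ge c\,|\eta_x-\eta_y|^2$, and
\begin{equation}\label{eq:b2}
|\Pi^\tau_\lambda(x,y)|\le CA_\lambda\,e^{-ch|\eta_x-\eta_y|^2}.
\end{equation}

By (\ref{eq:char}), $\Pi^\tau_\lambda(x,y)=\Pi^\tau_\lambda(y^*,x^*)$. Since $\eta_{x^*}=\xi_x$, the bound (\ref{eq:b2}) also holds with $\xi$ in place of $\eta$. The geometric mean of this bound, (\ref{eq:b1}) and (\ref{eq:b2}) is (\ref{eq:off}).\qed

\subsection{Proof of Theorem \ref{thm:main}}

Put $\epsilon:=h^{-1/2}$ and $\xi:=\xi_x$, so that $\beta=\xi+\epsilon b$. We use (\ref{eq:exact}) with $Z=Z(x+\epsilon u_1,x+\epsilon u_2)$. By invariance, we may replace $Z$ by $Z^\sharp(\epsilon u)$ in $\mathcal G_\lambda$. The constant $I_h(\nu/h)$ equals $I_h(\beta)$ for every $\beta$ in the orbit. So the kernel is
\begin{equation}\label{eq:start}
B_\lambda\int_{\cO^\tau_\nu}\frac{e^{\Phi}}{I_h(\beta)\,\cJ(Z)}\dd\beta,\qquad\Phi:=h\,(Z^2-\tau^2)-h\,\big(\beta-Z^\sharp(\epsilon u)\big)^2 .
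\end{equation}

By Lemma \ref{lem:sharp},
$$
\sqrt h\,\big(\beta-Z^\sharp(\epsilon u)\big)=b-\bw-\imath t\xi-\epsilon^{-1}\Xi(\epsilon u),
$$
where $\Xi$ is smooth and $\Xi(u)=O(|u|^2)$. From $|\beta|=|\xi|$ we get $2\,\xi\cdot b=-\epsilon b^2$. Since $\bw\cdot\xi=0$, it follows that
$$
-(b-\bw-\imath t\xi)^2=-(b-\bw)^2+\tau^2t^2-\imath\,\epsilon\,t\,b^2 .
$$
The term $\tau^2t^2$ cancels the one in Lemma \ref{lem:chart}. Thus
$$
\Phi=\imath\sqrt h\,(\theta_1-\theta_2)+\psi_2(v_1,v_2)-(b-\bw)^2+\epsilon^{-2}\mathcal E(\epsilon u,\epsilon b),
$$
where
$$
\mathcal E(u,b):=\Psi(u)+2\,b\cdot\Xi(u)-\imath\,t\,b^2,
$$
and $\Psi$ is smooth with $\Psi(u)=O(|u|^3)$. The function $\mathcal E$ vanishes to third order at the origin and does not depend on $\lambda$.

Now expand $1/I_h$ in powers of $1/h$, and extend the coefficients smoothly from $S^\tau$ to $\fp$. Uniformly on the domain of integration,
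$$
\frac1{I_h(\beta)\,\cJ(Z)}=\sum_{i<N}\epsilon^{2i}a_i(\epsilon u,\epsilon b)+O(\epsilon^{2N}).
$$
The $a_i$ are smooth and independent of $\lambda$, and $a_0(0,0)=1$. For fixed $(u,b)$, define $R_j(u,b)$ by the Taylor expansion in $\epsilon$:
$$
e^{\epsilon^{-2}\mathcal E(\epsilon u,\epsilon b)}\sum_i\epsilon^{2i}a_i(\epsilon u,\epsilon b)\sim\sum_j\epsilon^jR_j(u,b).
$$
The coefficient of $\epsilon^l$ in the exponent is homogeneous of degree $l+2$, and vanishes for $l=0$. Hence $R_0=1$, and $R_j$ has degree $\le3j$ and parity $j$.

It remains to bound the Taylor remainder. For $0\le\epsilon\le h^{-1/2}$, the point $(\epsilon u,\epsilon b)$ stays in a fixed compact set. So for $l\geq1$ the $l$-th derivative in $\epsilon$ of the exponent is $O((|u|+|b|)^{l+2})$. Put $r:=|b-\Re\bw|$, so that $|b|\le r+C|u|$. The last term of $\mathcal E$ is purely imaginary, and $\epsilon|u|^3\le K^3$. Therefore
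$$
\Re\,\epsilon^{-2}\mathcal E(\epsilon u,\epsilon b)\le C\,\epsilon\,(|u|^3+|b|\,|u|^2)\le C\,(1+r).
$$
The remainder after $N$ terms is thus at most
$$
C\,h^{-N/2}(1+|u|)^{3N}(1+r)^{3N}e^{Cr}.
$$
On the other hand,
$$
\big|e^{\psi_2(v_1,v_2)-(b-\bw)^2}\big|=e^{-\frac12\|v_1-v_2\|^2+|\Im\bw|^2-r^2}=e^{-Q(v_1-v_2)-r^2}.
$$
For $s<s'<1$, we conclude that
$$
|E_N|\le C\,h^{-N/2}(1+|u|)^{3N}e^{-Q(v_1-v_2)}\int_{\cO^\tau_\nu}e^{-s'r^2}\dd\beta .
$$
Lemma \ref{lem:mass}, applied at the point $\xi+\Re\bw/\sqrt h$, gives the stated bound. The smooth functions used above depend smoothly on $x$ and on the chart, which gives the uniformity.\qed

\subsection{Proof of Theorem \ref{thm:limits}}

Put $y_k:=\nu_k/\sqrt{h_k}$. Let $\mathfrak m_k$ be the image of $M_{\lambda_k}^{-1}\dd\beta$ under $\beta\mapsto b=\sqrt{h_k}\,\beta-y_k$. It is supported on $\Ad_G\,y_k-y_k$, and it is invariant under the maps
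$$
T_{k,g}(b):=\Ad_g(b+y_k)-y_k\qquad(g\in G).
$$
By Lemma \ref{lem:mass}, the $\mathfrak m_k$-masses of all unit balls are uniformly bounded, and $\int e^{-b^2}\dd\mathfrak m_k\asymp1$. By Theorem \ref{thm:main} with $N=1$, it suffices to find the limit of
\begin{equation}\label{eq:ratio}
\int e^{-(b-\bw)^2}\dd\mathfrak m_k(b)\Big/\int e^{-b^2}\dd\mathfrak m_k(b).
\end{equation}

Every subsequence has a further subsequence along which $\mathfrak m_k$ converges vaguely to a measure $\mathfrak m$. By the bound on unit balls, the integrals in (\ref{eq:ratio}) then converge, locally uniformly in $\bw\in\tilde\fg$. In particular $\mathfrak m\neq0$. We now determine $\mathfrak m$ up to a scalar. Put $\mathfrak q:=\fp\cap\fl^\perp$.

\emph{Invariance.} Write $y_k=z_k+\mu_k$, with $\mu_k\in\mathrm{span}(I)$ and $z_k\perp I$. Then $\mu_k\to\mu$, and $L$ fixes $z_k$. So for $l\in L$ the maps $T_{k,l}$ converge to $b\mapsto\Ad_l(b+\mu)-\mu$.

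The eigenvalues of $\ad\,y_k$ on $\fl^\perp$ tend to infinity in modulus. Given $c\in\mathfrak q$, we can therefore solve $[Y_k,y_k]=c$ with $Y_k\in\fg$ and $Y_k\to0$. For $g_k=e^{Y_k}$,
$$
T_{k,g_k}(b)=\Ad_{g_k}b+\frac{e^{\ad Y_k}-1}{\ad Y_k}\,c\ \longrightarrow\ b+c .
$$
Both convergences are locally uniform. Hence $\mathfrak m$ is invariant under the resulting affine action of $L\ltimes\mathfrak q$ on $\fp$.

\emph{Support.} Each orbit of this action contains a point $b\in\fa$ such that $b+\mu$ is dominant for $L$. For large $k$, the element $z_k+\mu+b$ is then dominant for $G$. Its distance from $\Ad_G\,y_k$ thus equals its distance from the dominant element $y_k$, which is $|b|+o(1)$. It follows that $\dist(b,\mathrm{supp}\,\mathfrak m_k)\to|b|$. So $b$ can lie in the support of $\mathfrak m$ only if $b=0$.

Thus $\mathfrak m$ is carried by the single orbit $(\Ad_L\mu-\mu)+\mathfrak q$. By invariance, it is a multiple of the product of the orbital measure of $L$ and Lebesgue measure on $\mathfrak q$. The Gaussian integral over $\mathfrak q$ does not depend on $\bw$. Hence (\ref{eq:ratio}) converges to
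$$
\int_Le^{-(\Ad_l\mu-\mu-\bw_L)^2}\dd l\Big/\int_Le^{-(\Ad_l\mu-\mu)^2}\dd l .
$$
This limit is the same for every subsequence. Expanding the squares gives the stated formula.

If $\mu=0$, the limit is the Gaussian $e^{\psi_2(v_1,v_2)-\bw_L^2}$. Suppose that $\mu\ne0$, and consider
$$
F(z):=\int_Le^{z\,\Ad_l\mu\cdot\mu}\dd l\qquad(z\in\mathbb C).
$$
This is a nonconstant entire function of exponential type with $F(0)=1$. Also $F'(0)=0$, because $\mu$ lies in the semisimple part of $\fl$. So $F$ is not of the form $e^{cz}$, and by Hadamard's theorem it has a zero.

Finally, $\xi_x=\lim\nu_k/h_k\in\fa$ is orthogonal to $I$, hence to $\mu$. Therefore $v_1=2z\mu\,x$ lies in $\mathcal H_x$ for every $z\in\mathbb C$. With $v_2=0$ it gives $\bw_L=z\mu$, and the numerator in the theorem is a nonzero multiple of $F(2+2z)$. So the limit has zeros.\qed

\subsection{Proof of Theorem \ref{thm:ladder}}

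In this subsection $L$ is the stabilizer of $\lambda$, $\tilde L$ is its complexification, and $\xi:=\lambda/\ell$. The weight $\lambda$ defines a character $z\mapsto z^\lambda$ of $\tilde L$. Let $\mathfrak n$ be the sum of the root spaces of the roots $-\alpha$, $\alpha\in R^+_\lambda$. Note that $|R^+_\lambda|=(d-r_\lambda)/2$.

\subsubsection{Preliminaries}

\begin{lem}\label{lem:verma}
Fix $q_0<1$. Uniformly for those $z\in\tilde L$ whose eigenvalues on $\mathfrak n$ have modulus $\le q_0$,
$$
\chi_{k\lambda}(z)=z^{k\lambda}\,\Big[\det(1-\Ad_z|_{\mathfrak n})^{-1}+O(e^{-ck})\Big].
$$
\end{lem}

\begin{proof}
The module $V_{k\lambda}$ is a quotient of the parabolic Verma module induced from the character $k\lambda$. By the Poincar\'e--Birkhoff--Witt theorem, the latter is $\mathrm{Sym}(\mathfrak n)\otimes\mathbb C_{k\lambda}$ as an $\tilde L$-module. The kernel of the quotient map is generated by singular vectors of weights $k\lambda-(k\,\lambda\cdot\alpha^\vee+1)\alpha$, for the simple roots $\alpha\in R^+_\lambda$; see \cite[\S2.6, \S9.4]{hum}.

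Hence every weight $k\lambda-\beta$ of the kernel has $\beta\cdot\lambda\ge ck$. So the kernel lies in the sum of the $\mathrm{Sym}^i(\mathfrak n)\otimes\mathbb C_{k\lambda}$ with $i\ge c'k$. The trace of $z$ on the kernel therefore has modulus at most
$$
|z^{k\lambda}|\sum_{i\ge c'k}q_0^i\,\dim\mathrm{Sym}^i(\mathfrak n).
$$
The trace of $z$ on the whole module converges absolutely to the stated main term.
\end{proof}

\subsubsection{The proof}

\emph{Part 2.} If $(x,y)\in\cZ_\lambda$, then $xy^*$ is conjugate under $G$ to $z_0=e^{2\xi}l$ for some $l\in L$. The operator $\pi_\lambda(z_0)$ has the simple eigenvalue $z_0^\lambda$, of modulus $e^{2\tau|\lambda|}$, and all its other eigenvalues have smaller modulus. Fix $q_0<1$ greater than every $e^{-2\alpha\cdot\xi}$, $\alpha\in R^+_\lambda$. The eigenvalues of $\Ad_{z_0}$ of modulus $<q_0$ are those on $\mathfrak n$, and the others have modulus $\ge1$.

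For $(x,y)$ near $\cZ_\lambda$ we may therefore define two nowhere vanishing real-analytic functions. Let $e^{2\tau|\lambda|}\Lambda(x,y)$ be the eigenvalue of $\pi_\lambda(xy^*)$ of largest modulus. Let $\mathcal A(x,y):=\prod_i(1-q_i)^{-1}$, where the $q_i$ are the eigenvalues of $\Ad_{xy^*}$ of modulus $<q_0$.

The operator $\Ad_{z_0}-1$ is invertible on $\fl^\perp$. So $(Y,z)\in\fl^\perp\times\tilde L\mapsto e^Yze^{-Y}$ is a local biholomorphism at $(0,z_0)$. Hence every element near $z_0$ is conjugate to an element of $\tilde L$ near $z_0$. Lemma \ref{lem:verma}, formula (\ref{eq:char}) and the compactness of $\cZ_\lambda$ now give the formula in part 2, with
$$
\gamma_k=\frac{d_{k\lambda}\,e^{2k\tau|\lambda|}}{\vol(G)\,N_{k\lambda}} .
$$

We have $\tau|k\lambda+\delta|=k\tau|\lambda|+\delta\cdot\xi+O(1/k)$. So by (\ref{eq:N}),
$$
\gamma_k=\frac{d_{k\lambda}}{\vol(G)}\Big(\frac{k\ell}\pi\Big)^{\frac{d-1}2}e^{-2\delta\cdot\xi}\,\cJ(\xi)\,\big(1+O(1/k)\big).
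$$
For $x\in X^\tau_\cO$ we have $\mathcal A(x,x)=\prod_{\alpha\in R^+_\lambda}(1-e^{-2\alpha\cdot\xi})^{-1}$, and therefore
$$
e^{-2\delta\cdot\xi}\,\cJ(\xi)\,\mathcal A(x,x)=\prod_{\alpha\in R^+_\lambda}\frac{\ell}{2\,\alpha\cdot\lambda}.
$$
Weyl's formula $d_{k\lambda}=\prod_{\alpha\in R^+_\lambda}\alpha\cdot(k\lambda+\delta)/(\alpha\cdot\delta)$ then gives
\begin{equation}\label{eq:const}
\gamma_k\,\mathcal A(x,x)=\frac{(k\ell/\pi)^{D_\lambda}}{\vol(G)}\Big(\prod_{\alpha\in R^+_\lambda}\frac\pi{2\,\alpha\cdot\delta}\Big)\big(1+O(1/k)\big).
\end{equation}
In each of these formulas, the factor $1+O(1/k)$ has a complete expansion in $1/k$. In particular $\gamma_k\asymp k^{D_\lambda}$.

\emph{Part 3.} After a left translation we may assume that $\xi_x=\xi$. The map $(Y,Z')\in\fl^\perp\times\fl\mapsto\Ad(e^Y)Z'$ is a local biholomorphism at $(0,\xi)$. By Lemma \ref{lem:sharp}, $Z=Z(x+u_1,x+u_2)$ is therefore conjugate to an element
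$$
Z'=\xi+\bw_L+\imath t\xi+O(|u|^2)\in\fl
$$
that depends smoothly on $u$. Since $(Z')^2=Z^2$ and $\bw_L\cdot\xi=0$, Lemma \ref{lem:chart} gives
\begin{align*}
\log\Lambda(x+u_1,x+u_2)&=2\ell\,(\xi\cdot Z'-\tau^2)=\ell\,\big[Z^2-\tau^2-(Z'-\xi)^2\big]\\
&=\ell\,\big[\imath(\theta_1-\theta_2)+\psi_2(v_1,v_2)-\bw_L^2\big]+O(|u|^3).
\end{align*}

Write $n_i+Jm_i=A_ix$ with $A_i\in\fl$, so that $n_i=(\Re A_i)x$ and $m_i=(\Im A_i)x$. The operator $\zeta$ equals $\frac12$ on $\fl$ and preserves $\fl^\perp$. Hence $\mathcal S_x=\fl^\perp x$ and $\bw_L=\frac12(A_1+A_2^*)$. It follows that
$$
\psi_2(v_1,v_2)-\bw_L^2=\psi_2(s_1,s_2)-\tfrac12A_1\cdot\Re A_1-\tfrac12A_2^*\cdot\Re A_2=q(u).
$$

Now replace $u$ by $u/\sqrt k$ in part 2. The cubic remainder in $k\log\Lambda$ is $O(|u|^3/\sqrt k)$, which is bounded in the given range. Expand its exponential and $\mathcal A$ by Taylor's formula, as in the proof of Theorem \ref{thm:main}, and use (\ref{eq:const}). This proves part 3.

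\emph{Part 1.} The orbits $\cO^\tau_{k\lambda+\delta}$ and $\cO^\tau_\lambda$ are at distance $O(1/k)$, and $A_{k\lambda}\asymp k^{D_\lambda}$. Let $\Delta$ be defined like $\Delta_\nu$, but with the orbit $\cO^\tau_\lambda$. By (\ref{eq:off}),
\begin{equation}\label{eq:ladderoff}
|\Pi^\tau_{k\lambda}(x,y)|\le C\,k^{D_\lambda}e^{-ck\,\Delta(x,y)^2}.
\end{equation}
Write $x=e^{\xi_x}g_x$ and $y=e^{\xi_y}g_y$, and let $\xi_0\in\cO^\tau_\lambda$ be nearest to $\xi_x$. Since $\eta_x=\Ad_{g_x^{-1}}\xi_x$, the triangle inequality gives
\begin{equation}\label{eq:three}
|\xi_x-\xi_0|+|\xi_y-\xi_0|+\big|\Ad_{g_x^{-1}}\xi_0-\Ad_{g_y^{-1}}\xi_0\big|\le C\,\Delta(x,y).
\end{equation}
The map $g\mapsto\Ad_{g^{-1}}\xi_0$ is a fibration of $G$ over the orbit. So $g_y$ lies within $C\Delta$ of some $g'$ in the same fibre as $g_x$. Then $(e^{\xi_0}g_x,e^{\xi_0}g')\in\cZ_\lambda$, and hence $\dist((x,y),\cZ_\lambda)\le C\Delta$. This proves the upper bound.

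For the lower bound, note that $|\Lambda|\le1$, because $\pi_\lambda(x)$ has norm $\le e^{\tau|\lambda|}$ on $X^\tau$. Equality holds on $\cZ_\lambda$. So the smooth function $\log|\Lambda|$ is $\ge-C\,\dist(\cdot,\cZ_\lambda)^2$ near $\cZ_\lambda$. Part 2 gives the claim.\qed

\section{Proofs of the applications}

\subsection{Theorem \ref{thm:sup}}

\begin{proof}
By the reproducing property, for fixed $x$ the maxima over $\varphi$ of the two quantities are $e^{2\tau c_\lambda}P^\tau_\lambda(x,x)$ and $\Pi^\tau_\lambda(x,x)$. By (\ref{eq:off}), $\Pi^\tau_\lambda(x,x)\le CA_\lambda$. By (\ref{eq:diag}), the reverse inequality holds when $\xi_x=\nu/h$. Finally, $\varpi_\lambda\asymp h^{-(d-1)/2}$ by Proposition \ref{prop:P}.
\end{proof}

\subsection{Theorem \ref{thm:Lp}}

For the upper bounds we use Schur's test, as in \cite{cr2} and \cite{gp}.

\begin{proof}
Write $\Pi=\Pi^\tau_{k\lambda}$, $D=D_\lambda$ and $r=r_\lambda$. Integrate (\ref{eq:ladderoff}) in $y=e^{\xi_y}g_y$, using (\ref{eq:three}). The integral in $\xi_y\in S^\tau$ contributes $O(k^{-(d-1)/2})$. The integral in $g_y$ contributes $O(k^{-(d-r)/2})$, since the orbit has dimension $d-r$. These two exponents add up to $-D$, so
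$$
\int_{X^\tau}|\Pi(x,y)|\dd y\le C\,e^{-ck\,\dist(\xi_x,\cO^\tau_\lambda)^2}.
$$
The orbit has codimension $r-1$ in $S^\tau$, and the kernel is Hermitian. We obtain
$$
\|\Pi\|_{1\to1}=\|\Pi\|_{\infty\to\infty}\le C,\qquad\|\Pi\|_{1\to\infty}\le Ck^D,\qquad\|\Pi\|_{\infty\to1}\le Ck^{-\frac{r-1}2}.
$$
The Riesz--Thorin theorem, applied on the two triangles $1/p\ge1/q$ and $1/p\le1/q$, gives all the upper bounds.

For the lower bound with $p\le q$, take $f=\Pi(\cdot,x)$ with $x\in X^\tau_\cO$. The bounds above give $\|f\|_s\le Ck^{D(1-1/s)}$ for all $s\in[1,\infty]$. If $q'$ is the exponent conjugate to $q$, then
$$
\|f\|_q\,\|f\|_{q'}\ge\|f\|_2^2=\Pi(x,x)\ge ck^D .
$$
Hence $\|f\|_q\ge ck^{D(1-1/q)}$. Since $\Pi f=f$, we get $\|\Pi\|_{p\to q}\ge ck^{D(1/p-1/q)}$.

For $p\ge q$, we first treat $(p,q)=(4,2)$. Let $f$ be a standard complex Gaussian vector in the range of $\Pi$. Then
$$
\mathbb E\|f\|_2^2=d_{k\lambda}^2\asymp k^{d-r},\qquad\mathbb E\|f\|_4^4=2\int_{X^\tau}\Pi(x,x)^2\dd x\le Ck^{2D-\frac{r-1}2}.
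$$
Also $\mathbb E\|f\|_2^2\le\|\Pi\|^2_{4\to2}\,(\mathbb E\|f\|_4^4)^{1/2}$. Since $d-r=D-\frac{r-1}2$, this yields $\|\Pi\|_{4\to2}\ge ck^{-(r-1)/8}$, which is the claimed order.

The point $P_0=(\frac14,\frac12)$ is interior to the triangle $0\le1/p\le1/q\le1$. Given any point $P$ of the triangle, write $P_0=sP+(1-s)P'$, with $0<s<1$ and $P'$ in the triangle. By the Riesz--Thorin theorem,
$$
\|\Pi\|_{P_0}\le\|\Pi\|_P^s\,\|\Pi\|_{P'}^{1-s}.
$$
The claimed exponent is affine on the triangle. So the lower bound at $P_0$ and the upper bound at $P'$ give the lower bound at $P$.
\end{proof}

\end{document}
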